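# A HARNACK INEQUALITY FOR SIGN-CHANGING SOLUTIONS OF LINEAR STOCHASTIC PARABOLIC EQUATIONS

Claude

*Autonomous unpublished manuscript*

A mean-square Harnack inequality is proved for the heat equation driven by a spatially nondegenerate multiplicative or transport noise. It requires no sign condition, no boundary condition and no stochastic parabolicity. As a consequence, the Cauchy problem has at most one locally square integrable solution, whatever its growth at infinity; this applies to the passive scalar in the Kraichnan model. As another application, the problem of null controllability of the stochastic heat equation by a single control is solved in the negative.

## 1. Introduction

Let $w_k$, $k\ge1$, be independent Brownian motions, and consider the Itô equation

$$du=\Delta u\,dt+\mathcal M_ku\,dw_k,\qquad 0<t\le T,\ x\in G\subset\mathbb R^d.\tag{1.1}$$

The choice $\mathcal M_ku=\nu_ku$ gives the stochastic heat equation, and the choice $\mathcal M_ku=\sigma_k\cdot\nabla u$ gives the passive scalar equation.

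In the Wiener Chaos approach of Lototsky and Rozovskii [13], equation (1.1) is replaced by the *propagator*, a triangular system of heat equations for the chaos coefficients of $u$. This system is solved in a space such as $L_2(\mathbb R^d)$, so that a condition at infinity is part of the definition of the solution. Such a condition appears unavoidable, because the heat equation has the following two properties:

(i) It has nonzero solutions in $\mathbb R^d$ with zero initial condition (Tychonoff [21]).

(ii) In a bounded domain, every initial state can be driven to zero, in any time, by a source acting in an arbitrarily small open set [9, 11].

Both properties depend on cancellations. For nonnegative solutions they are excluded by Widder's theorem [22] and the Harnack inequality [17].

If the coefficients $\nu_k$ are constant, then (i) persists for (1.1): it is enough to multiply Tychonoff's solution by an exponential martingale. Lü [14] proved that (ii) persists when the noise coefficient does not depend on $x$. Whether (ii) holds for

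$$du=(\Delta u+f)\,dt+b(t,x)u\,dw\tag{1.2}$$

with a general bounded or smooth $b$ and an adapted source $f$ is a well-known problem. It was studied by Barbu, Răşcanu and Tessitore [2]. Tang and Zhang [20] obtained null controllability after adding a second control, which acts on the noise term in the whole domain. The problem with one control is listed as open in [15], Chapter 9, and we are not aware of a solution.

The purpose of this paper is to show that a spatially nondegenerate noise destroys both (i) and (ii). *In mean square, all solutions of (1.1) behave like nonnegative solutions of the heat equation.* For example, for a bounded multiplicative noise and a connected $G$, we prove that

$$\sup_{t_0\le t\le t_1}\mathbb E\int_Ku^2(t,x)\,dx\le C\,\mathbb E\int_Bu^2(T,x)\,dx,\qquad 0<t_0<t_1<T,\tag{1.3}$$

for every compact set $K\subset G$ and every ball $B\Subset G$, with $C$ independent of $u$. The solution may change sign, and nothing is assumed about it near $\partial G$. Without the noise, (1.3) is false.

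The mechanism is as follows. By the Itô isometry, the variance of a Gaussian average of $u(t)$ dominates the quadratic variation accumulated before time $t$. The quadratic variation is a sum of squares, so no cancellation can occur in it. If the noise is nondegenerate, it controls the past of $u$ in a negative Sobolev norm. The difficulty is that the Gaussian must be truncated, and the truncation error carries the unknown boundary data, which can be arbitrarily large and can react to the noise. We remove this error by an iteration over nested space–time tubes.

The Harnack inequalities for stochastic equations known to us, such as that of Dareiotis and Gerencsér [7], concern nonnegative solutions; see [1] for the related regularity theory. Uniqueness for the stochastic heat equation on the line is usually proved under a growth condition [5, 19]. For the passive scalar it is proved in classes of globally integrable or bounded functions [8, 12, 13, 16]. Uniqueness without conditions at infinity is a familiar effect of certain nonlinearities [4], and uniqueness by noise is known for transport equations with irregular drift [10]. Here the equation is linear, and the noise removes a nonuniqueness that comes from infinity.

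Three ideas are borrowed. The reduction of uniqueness to the propagator follows [13, 16]. The use of the noise to control a negative Sobolev norm is in the spirit of Coghi and Maurelli [6]. The absorption of an error term over nested domains is a standard device in proofs of Harnack inequalities; see [3].

The paper contains three main results:

(1) The Harnack inequality for sign-changing solutions (Theorems 3.1 and 3.4).

(2) An automatic Gaussian growth bound, and uniqueness for the Cauchy problem with no condition at infinity (Theorems 4.1 and 6.1).

(3) The failure of controllability by one localized control:

 (a) for a nondegenerate noise, no state that is nonzero outside the closure of the control region can be driven even approximately to zero (Theorem 5.1);

 (b) for equation (1.2), with one Brownian motion and a generic nonrandom $b$ that is continuous in $t$ and smooth in $x$, no such state can be driven to zero (Theorem 5.3).

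Two questions are not settled here. We do not know whether local square integrability in $\omega$ can be dropped, and (3b) does not cover coefficients $b$ that are independent of $t$.

Section 2 contains the assumptions and the definition of a solution. The Harnack inequality is proved in Section 3. It is applied to the Cauchy problem in Section 4, to controllability in Section 5, and to turbulent transport in Section 6.

We write $D_i=\partial/\partial x_i$ and sum over repeated indices. The inner product in $L_2$ is $(\cdot,\cdot)$, the norm in $H^s(\mathbb R^d)$ is $\|\cdot\|_s$, and $B(x,r)$ is the open ball with center $x$ and radius $r$.

## 2. Local solutions and the propagator

This section fixes the class of equations and records three identities used later.

Let $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ be a stochastic basis with the usual assumptions, let $W=(w_k)$ be independent $\mathcal F_t$-Brownian motions, and let $\mathcal F_t^W$ be the augmented filtration of $W$. Let $G\subset\mathbb R^d$ be open. Two cases are treated together:

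(M) $\mathcal M_kv=\nu_kv$, so that $\mathcal M_k^*\varphi=\nu_k\varphi$. We put $e_k=\nu_k$ and $\mathbf u=u$.

(T) $d\ge2$, $\mathcal M_kv=\sigma_k\cdot\nabla v$ and $\operatorname{div}\sigma_k=0$, so that $\mathcal M_k^*\varphi=-\sigma_k\cdot\nabla\varphi$. We put $e_k=\sigma_k$ and $\mathbf u=\nabla u$.

The coefficients $e_k=e_k(\omega,t,x)$ are predictable and locally bounded in $x$. The following conditions are assumed for all $(\omega,t)$. In them, $\psi\in L_2$ has compact support in $G$, and is vector-valued in case (T).

(A1) For every compact $K\subset G$ there is a number $C_K$ such that $\sum_k(e_k,\psi)^2\le C_K\|\psi\|_0^2$ if $\psi$ is supported in $K$.

(A2) There are an integer $m\ge0$ and a number $\delta>0$ such that

$$\delta\,(f,\psi)^2\le\|f\|_m^2\sum_k(e_k,\psi)^2$$

for all $\psi$ and all $f\in C_0^\infty(G)$. In case (T), this is required only for divergence-free vector fields $f$.

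Condition (A2) is the nondegeneracy of the noise. The number $\delta$ can be arbitrarily small and $m$ arbitrarily large. Adding further noise terms preserves (A2).

EXAMPLE 2.1. (a) For a spatially homogeneous scalar noise with spectral density $\mu$, we have $\sum_k(\nu_k,\psi)^2=\int|\hat\psi|^2\mu\,d\xi$. Hence (A1) and (A2) hold if $\delta(1+|\xi|^2)^{-m}\le\mu(\xi)\le C$. This includes space–time white noise, and noises of any finite smoothness in $x$.

(b) Let $G$ be contained in a cube $\mathcal Q$, and let $\{\phi_k\}$ be the real trigonometric basis of $L_2(\mathcal Q)$, with frequencies $\xi_k$. Put $\nu_k=c(1+|\xi_k|)^{-m}\phi_k$, $c>0$. Every $f\in C_0^\infty(G)$ is a sum $\sum_kc_k\nu_k$ with $\sum_kc_k^2\le C\|f\|_m^2$, and (A2) follows.

DEFINITION 2.2. A predictable $L_{2,\rm loc}(G)$-valued process $u$ is a *local solution* of (1.1) if $\sup_{t\le T}\mathbb E\|u(t)\|^2_{L_2(K)}<\infty$ for every compact $K\subset G$ and, for every $\varphi\in C_0^\infty(G)$ and $t\le T$, with probability 1,

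$$(u(t),\varphi)=(u(0),\varphi)+\int_0^t(u,\Delta\varphi)\,ds+\int_0^t(u,\mathcal M_k^*\varphi)\,dw_k.$$

By (A1) and a standard approximation, the test function may depend on time. If $\psi$ is smooth on $[s_0,s_1]\times G$ and vanishes outside a compact subset of $G$, then

$$(u,\psi)(s_1)-\int_{s_0}^{s_1}(u,\partial_s\psi+\Delta\psi)\,ds=(u,\psi)(s_0)+\int_{s_0}^{s_1}(u,\mathcal M_k^*\psi)\,dw_k.\tag{2.1}$$

For a ball $B$, define

$$|v|_B=\sup\{(v,g):g\in C_0^\infty(B),\ \|g\|_{m+1}\le1\},\qquad N(t,B)=\mathbb E|\mathbf u(t)|_B^2.$$

For a vector $v$ we put $|v|_B^2=\sum_i|v_i|_B^2$. The quantity $N(t,B)$ increases with $B$, and $N(t,B)\le d\,\mathbb E\|u(t)\|^2_{L_2(B)}$.

Suppose that $u(0)$ is nonrandom, $\varphi\in C_0^\infty(B)$ and $0<t_1\le T$. Put $t'=\min(t_1,1)$. Apply (2.1) on $[0,t']$ to $(1-s/t')\varphi$ in case (M), or to $(1-s/t')D_i\varphi$ in case (T), and take expectations. The result is

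$$|(\mathbf u(0),\varphi)|^2\le C\max(1,1/t_1)\,\|\varphi\|_{m+3}^2\int_0^{t_1}N(t,B)\,dt.\tag{2.2}$$

Finally, suppose that the coefficients and $u(0)$ are nonrandom. Let $\{\xi_\alpha\}$ be the Cameron–Martin basis of $L_2(\Omega,\mathcal F_T^W)$, built from a bounded orthonormal basis $\{m_i\}$ of $L_2((0,T))$ and indexed by $\alpha=(\alpha_i^k)$ as in [13], Section 2. By the Itô formula (see [13], (3.14)–(3.15)), the coefficients $u_\alpha=\mathbb E(u\xi_\alpha)$ satisfy the propagator in the sense of distributions:

$$\partial_tu_\alpha=\Delta u_\alpha+\sum_{i,k}\sqrt{\alpha_i^k}\,m_i(t)\,\mathcal M_ku_{\alpha^-(i,k)},\qquad u_\alpha(0)=u(0)I(|\alpha|=0).\tag{2.3}$$

The sum is finite, and $|\alpha^-(i,k)|=|\alpha|-1$ in each nonzero term.

## 3. The Harnack inequality

In this section we prove the basic estimate, first in a negative Sobolev norm and then in $L_2$.

THEOREM 3.1. *Assume* (A1) *and* (A2). *Let $0<R\le1$, and let $\gamma:[0,T]\to G$ be a nonrandom curve with Lipschitz constant $V$ such that the closure of $B(\gamma(t),R)$ lies in $G$ for all $t$. Then every local solution of* (1.1) *satisfies*

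$$\int_0^TN(t,B(\gamma(t),R/2))\,dt\le\exp\Big(C_0\frac{1+V}R+C_0\frac{(1+V)^2T}{R^4}\Big)N(T,B(\gamma(T),R)),\tag{3.1}$$

*where $C_0$ depends only on $d$, $m$ and $\delta$.*

The proof is based on an estimate for one truncated Gaussian. Fix $\varepsilon=10^{-5}$. For $0<\ell\le1/2$ and $\rho\ge1/\varepsilon$, put

$$r=\varepsilon\ell,\qquad\tau=\frac{\ell^2}{32\rho^2}.$$

The letter $P$ denotes any quantity of the form $C\tau^{-M}$, where $C$ and $M$ depend only on $d$, $m$ and $\delta$. In particular, $\rho\le P$ and $1/r\le P$. For $\tau<t<T+2\tau$, put

$$s_0=\max(t-2\tau,0),\qquad s_1=\min(t-\varepsilon^2\tau,T),\qquad J=(t-2\tau,t-\tau)\cap(0,T).$$

LEMMA 3.2. *Suppose that $|x-y|=4r$ and that the closure of $B(y,\ell/4)$ lies in $G$. Let $B'=B(y,r)$ if $t-\varepsilon^2\tau\le T$, and $B'=B(y,\ell/4)$ otherwise. Then*

$$\int_JN(s,B(x,r))\,ds\le Pe^{400\varepsilon^2\rho^2}\Big(N(s_1,B')+e^{-\rho^2/8}\int_{s_0}^{s_1}N(s,B(y,\ell/4))\,ds\Big).\tag{3.2}$$

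PROOF. Fix $\zeta\in C_0^\infty(B(0,1))$ with $\zeta=1$ on $B(0,1/2)$. For $s_0\le s\le s_1$ and $z\in\mathbb R^d$, define

$$\eta=\frac{z-y}{\sqrt{t-s}},\qquad p(s,z)=(t-s)^{-d/2}e^{-|\eta|^2/4},\qquad\varphi=p\,\zeta(\eta/\rho),\qquad\Phi=\partial_s\varphi+\Delta\varphi.$$

Since $\varepsilon^2\tau\le t-s\le2\tau$, the function $\varphi(s)$ is supported in $B(y,\ell/4)$, and $\varphi(s_1)$ is supported in $B'$. Since $\partial_sp+\Delta p=0$, the function $\Phi$ vanishes unless $\rho/2\le|\eta|\le\rho$. Therefore

$$\|\varphi(s)\|_{m+1}\le P,\qquad\|\Phi(s)\|_{m+1}\le Pe^{-\rho^2/16}.\tag{3.3}$$

Let $\Psi=\{\varphi\}$ in case (M) and $\Psi=\{D_1\varphi,\dots,D_d\varphi\}$ in case (T), and put

$$\mathcal V(s)=\sum_{\psi\in\Psi}\sum_k(u(s),\mathcal M_k^*\psi(s))^2.$$

(i) *Upper bound for $\mathcal V$.* The two terms on the right-hand side of (2.1) are orthogonal in $L_2(\Omega)$. By the Itô isometry,

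$$\mathbb E\int_{s_0}^{s_1}\sum_k(u,\mathcal M_k^*\psi)^2ds\le2\,\mathbb E(u,\psi)^2(s_1)+4\tau\int_{s_0}^{s_1}\mathbb E(u,\partial_s\psi+\Delta\psi)^2ds.$$

In case (T), we use $(u,D_j\varphi)=-(D_ju,\varphi)$ and $(u,D_j\Phi)=-(D_ju,\Phi)$. In both cases, (3.3) gives

$$\mathbb E\int_{s_0}^{s_1}\mathcal V\,ds\le P\Big(N(s_1,B')+e^{-\rho^2/8}\int_{s_0}^{s_1}N(s,B(y,\ell/4))\,ds\Big).\tag{3.4}$$

(ii) *Lower bound for $\mathcal V$.* Let $s\in J$ and $z\in B(x,r)$. Then $3r\le|z-y|\le5r$ and $\tau\le t-s\le2\tau$, so that

$$144\le144\varepsilon^2\rho^2\le|\eta|^2\le800\varepsilon^2\rho^2\le\rho^2/4.$$

Hence $\varphi=p$ on $B(x,r)$. On this ball, the derivatives of $1/\varphi$ of order at most $m+1$ are bounded by $Pe^{200\varepsilon^2\rho^2}$. Let $g\in C_0^\infty(B(x,r))$ satisfy $\|g\|_{m+1}\le1$.

In case (M), put $f=g/\varphi$. By (A2),

$$(u,g)^2=(f,u\varphi)^2\le\delta^{-1}\|f\|_m^2\sum_k(\nu_k,u\varphi)^2\le Pe^{400\varepsilon^2\rho^2}\mathcal V(s).$$

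In case (T), the Hessian $H$ of $\varphi$ is invertible on $B(x,r)$:

$$H=\frac{\varphi}{2(t-s)}\Big(\frac{\eta\otimes\eta}2-I\Big),\qquad H^{-1}=\frac{2(t-s)}{\varphi}\Big(\frac{\eta\otimes\eta}{|\eta|^2-2}-I\Big).$$

Fix an index $i$ and define

$$A_j^{ab}=\frac g{d-1}\big(\delta_{ai}(H^{-1})_{jb}-\delta_{bi}(H^{-1})_{ja}\big),\qquad f_j^b=D_aA_j^{ab}.$$

The matrices $A_j$ are antisymmetric, so the fields $f_j$ are divergence free. They are supported in $B(x,r)$ and satisfy $\|f_j\|_m\le Pe^{200\varepsilon^2\rho^2}$. Since $A_j^{ab}H_{bj}=g\delta_{ai}$, antisymmetry also gives

$$f_j\cdot\nabla D_j\varphi=D_a(A_j^{ab}H_{bj})=D_ig.$$

Thus $(D_iu,g)=-\sum_j(f_j,u\nabla D_j\varphi)$. Applying (A2) to each term, we get $(D_iu,g)^2\le Pe^{400\varepsilon^2\rho^2}\mathcal V(s)$.

In both cases,

$$|\mathbf u(s)|^2_{B(x,r)}\le Pe^{400\varepsilon^2\rho^2}\mathcal V(s),\qquad s\in J.$$

Since $J\subset(s_0,s_1)$, this and (3.4) imply (3.2). □

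The cost of moving from $B(x,r)$ to $B(y,r)$ in (3.2) is quadratic in $\varepsilon$ in the exponent. A suitable weight will gain an amount linear in $\varepsilon$ from the same move.

PROOF OF THEOREM 3.1. Put $\kappa=\kappa_0(1+V)$ and $\lambda=1280\kappa^2/R^4$, where $\kappa_0\ge\varepsilon^{-2}$ will be chosen below. For $0\le\ell<R$, define

$$n(t,\ell)=N(t,B(\gamma(t),R-\ell)),\qquad a(\ell)=\int_0^Te^{\lambda t}n(t,\ell)\,dt.$$

These functions are nonincreasing in $\ell$, and they are bounded by Definition 2.2. In particular,

$$S:=\sup_{0<\ell\le R/2}e^{-\kappa/\ell}a(\ell)<\infty.$$

Fix $\ell\in(0,R/2]$, put $\Lambda=\kappa/\ell$, and take $\rho^2=40\Lambda$ in Lemma 3.2. Then $\tau=\ell^3/(1280\kappa)$ and

$$2V\tau\le r,\qquad\lambda\tau=\Lambda(\ell/R)^4,\qquad1/\tau\le1280\Lambda^3,\qquad400\varepsilon^2\rho^2=0.16\,\varepsilon\Lambda.\tag{3.5}$$

(i) *Covering.* Fix $t\in(\tau,T+2\tau)$ and put $c=\gamma(\min(t,T))$. By (3.5), $|\gamma(s)-c|\le r$ for $s_0\le s\le s_1$. Let $\{x_j\}$ be a maximal $r/2$-separated subset of $B(c,R-\ell+r)$; it has at most $Cr^{-d}$ points. A partition of unity subordinate to the balls $B(x_j,r)$ gives

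$$n(s,\ell)\le P\sum_jN(s,B(x_j,r)),\qquad s_0\le s\le s_1.$$

Let $y_j$ be the point at distance $4r$ from $x_j$ on the ray from $x_j$ through $c$ (on any ray if $x_j=c$). Since $7r\le R-\ell$, we have $|y_j-c|\le R-\ell-3r$. Consequently, for $s_0\le s\le s_1$,

$$B(y_j,r)\subset B(\gamma(s),R-\ell-r),\qquad B(y_j,\ell/4)\subset B(\gamma(s),R-\ell/2).$$

Applying Lemma 3.2 to each pair $(x_j,y_j)$ and summing, we obtain

$$\int_Jn(s,\ell)\,ds\le Pe^{0.16\varepsilon\Lambda}\Big(n_*(t)+e^{-5\Lambda}\int_{s_0}^{s_1}n(s,\ell/2)\,ds\Big).\tag{3.6}$$

Here $n_*(t)=n(t-\varepsilon^2\tau,\ell+r)$ if $t-\varepsilon^2\tau\le T$, and $n_*(t)=n(T,0)$ otherwise.

(ii) *Integration in time.* Multiply (3.6) by $e^{\lambda(t-\tau)}$ and integrate over $t\in(\tau,T+2\tau)$. A point $s\in(0,T)$ belongs to $J$ exactly when $s+\tau<t<s+2\tau$. The left-hand side is therefore at least $\tau a(\ell)$.

On the right-hand side, the integral of the term $n_*$ is at most

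$$e^{-\lambda\tau/2}a(\ell+r)+2\tau e^{\lambda(T+\tau)}n(T,0).$$

A point $s$ belongs to $(s_0,s_1)$ only if $s<t<s+2\tau$, so the integral of the last term is at most $2\tau e^{\lambda\tau-5\Lambda}a(\ell/2)$.

By (3.5), $P$ is bounded by a polynomial in $\Lambda$, and $\Lambda\ge\kappa_0$. We can therefore fix $\kappa_0=\kappa_0(d,m,\delta)$ so large that

$$a(\ell)\le\tfrac14e^{\varepsilon\Lambda/4}\Big(e^{-\lambda\tau/2}a(\ell+r)+e^{\lambda\tau-5\Lambda}a(\ell/2)+e^{\lambda\tau+\lambda T}n(T,0)\Big).\tag{3.7}$$

(iii) *Absorption.* Multiply (3.7) by $e^{-\Lambda}$ and consider the three terms.

If $\ell\le R/4$, then $\ell+r\le R/2$, so $a(\ell+r)\le e^{\Lambda/(1+\varepsilon)}S$. Also $\varepsilon/4+1/(1+\varepsilon)<1$. If $\ell>R/4$, then $a(\ell+r)\le a(\ell)\le e^\Lambda S$ and $\lambda\tau/2\ge\Lambda/512\ge\varepsilon\Lambda/4$. In both cases the first term contributes at most $S/4$.

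Since $\lambda\tau\le\Lambda/16$ and $a(\ell/2)\le e^{2\Lambda}S$, the second term contributes at most $S/4$, and the third at most $e^{\lambda T}n(T,0)/4$.

Taking the supremum over $\ell$, we get $S\le S/2+e^{\lambda T}n(T,0)/4$. Since $S$ is finite,

$$\int_0^Tn(t,R/2)\,dt\le a(R/2)\le e^{2\kappa/R}S\le e^{2\kappa/R+\lambda T}n(T,0).$$

This is (3.1). Theorem 3.1 is proved. □

The proof uses no upper bound on the noise other than (A1), and the numbers $C_K$ do not enter (3.1). In particular, stochastic parabolicity is not needed.

COROLLARY 3.3. *Assume* (A1) *and* (A2), *and let $G$ be connected. Let $B$ and $B_1$ be balls with closures in $G$, and let $t_1<T$. Then there is a number $C$ such that every local solution satisfies*

$$\int_0^{t_1}N(t,B_1)\,dt\le C\,N(T,B).\tag{3.8}$$

*In particular, if $\mathbf u(T)=0$ on one ball with probability 1, then $\mathbf u(t)=0$ on $G$ for all $t\le T$.*

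PROOF. For $x$ in the closure of $B_1$, take a Lipschitz curve in $G$ that stays at $x$ until time $t_1$ and reaches the center of $B$ at time $T$. Apply Theorem 3.1 with a small $R$. Finitely many of the balls $B(x,R/2)$ cover the closure of $B_1$, and a partition of unity gives (3.8). The last statement follows because $(u(t),\varphi)$ is continuous in $t$ with values in $L_2(\Omega)$. □

THEOREM 3.4. *In case* (M), *assume* (A2) *and $\sum_k\nu_k^2\le K_0$, and let $G$ be connected. Then every local solution satisfies* (1.3), *with $C$ independent of $u$.*

PROOF. By Corollary 3.3, it is enough to show that, for concentric balls $B_0\Subset B_1\Subset G$,

$$\sup_{t_0\le t\le t_1}\mathbb E\|u(t)\|^2_{L_2(B_0)}\le CY,\qquad Y=\int_0^{t_1}N(t,B_1)\,dt.$$

Choose increasing cylinders $Q_j\subset(0,t_1]\times B_1$, $j\ge0$, with $Q_0=[t_0,t_1]\times B_0$ and geometrically decreasing gaps. Choose cutoff functions $\chi_j$ on $[0,t_1]\times\mathbb R^d$ that equal 1 on $Q_j$ and vanish outside $Q_{j+1}$, with derivatives of order at most $m+2$ bounded by a geometric sequence in $j$. The numbers $X_j=\mathbb E\int_{Q_j}u^2\,dx\,dt$ are bounded.

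The process $U=\chi_ju$ satisfies $U(0)=0$ and

$$dU=\big(\Delta U+(\partial_t\chi_j+\Delta\chi_j)u-2\operatorname{div}(u\nabla\chi_j)\big)\,dt+\nu_k\chi_ju\,dw_k$$

in $\mathbb R^d$. Regard the terms containing $u$ as free terms. The standard existence theorem and energy estimate ([18], Theorem 3.1.4), together with uniqueness for the heat equation in $L_2(\mathbb R^d)$, give

$$\sup_{t\le t_1}\mathbb E\|U(t)\|_0^2+\mathbb E\int_0^{t_1}\|U\|_1^2\,dt\le L^{j+1}X_{j+1}\tag{3.9}$$

with some $L\ge2$ independent of $j$ and $u$. After increasing $L$, we also have $\|U\|^2_{-m-1}\le L^{j+1}|u|_{B_1}^2$.

Apply the inequality $\|U\|_0^2\le\beta\|U\|_1^2+\beta^{-m-1}\|U\|_{-m-1}^2$ with $\beta=\vartheta L^{-j-1}$ and $\vartheta=L^{-m-2}/2$. We obtain

$$X_j\le\vartheta X_{j+1}+\vartheta^{-m-1}L^{(m+2)(j+1)}Y.$$

Iteration gives $X_1\le CY$, and (3.9) with $j=0$ completes the proof. □

## 4. The Cauchy problem without conditions at infinity

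In this section $G=\mathbb R^d$. We show that the growth condition of Tychonoff's uniqueness theorem is a consequence of the equation.

THEOREM 4.1. *Assume* (A1) *and* (A2).

(1) *For every $t_1<T$ there is a number $C=C(d,m,\delta,t_1,T)$ such that every local solution satisfies*

$$\int_0^{t_1}N(t,B(x,1/2))\,dt\le e^{C(1+|x|^2)}N(T,B(0,1)),\qquad x\in\mathbb R^d.\tag{4.1}$$

(2) *If the coefficients are nonrandom, then, for every nonrandom $u_0\in L_{2,\rm loc}(\mathbb R^d)$, equation* (1.1) *has at most one $\mathcal F_t^W$-adapted local solution with $u(0)=u_0$.*

PROOF. (1) Apply Theorem 3.1 with $R=1$ to the curve that stays at $x$ until time $t_1$ and then moves to the origin with speed $V=|x|/(T-t_1)$.

(2) By linearity, we may assume that $u_0=0$. We show by induction on $|\alpha|$ that $u_\alpha=0$. If this holds for all smaller orders, then, by (2.3), $u_\alpha$ solves the heat equation with zero initial condition. So does $\mathbf u_\alpha=\mathbb E(\mathbf u\xi_\alpha)$, and $|\mathbf u_\alpha(t)|_B^2\le N(t,B)$.

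Extend $\mathbf u_\alpha$ by zero to $t<0$, and let $v$ be its space–time convolution with a function from $C_0^\infty((0,1)\times B(0,1/2))$. Then $v$ is a smooth solution of the heat equation for $t<t_1$, and it vanishes for $t\le0$. By (4.1), $|v(t,x)|\le Ce^{C|x|^2}$. Tychonoff's uniqueness theorem [21] implies that $v=0$ for $t<t_1$.

The mollifier and $t_1<T$ are arbitrary, so $\mathbf u_\alpha=0$. In case (M), this means that $u_\alpha=0$. In case (T), it gives $\partial_tu_\alpha=\operatorname{div}\mathbf u_\alpha=0$, and again $u_\alpha=0$.

Since $u(t)$ is $\mathcal F_T^W$-measurable and all its chaos coefficients vanish, $u=0$. Theorem 4.1 is proved. □

REMARK 4.2. The first equation of the propagator (2.3) is the heat equation, and it does have Tychonoff's solutions. By Theorem 4.1, none of them is the mean of a local solution of (1.1). Thus adaptedness and local square summability of the chaos expansion take the place of the condition at infinity. The example with constant $\nu_k$ in the Introduction shows that (A2) cannot simply be omitted.

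REMARK 4.3. By (2.2) and (4.1), a local solution with a nonrandom initial condition can exist only if

$$|(\mathbf u(0),\varphi)|\le e^{C(1+|x|^2)}\|\varphi\|_{m+3},\qquad\varphi\in C_0^\infty(B(x,1/2)),$$

for some $C$ and all $x$. This is an analogue, for solutions of either sign, of the restriction on the initial data in Widder's theorem.

## 5. Controllability with one control

In this section $D\subset\mathbb R^d$ is a bounded open set, and we consider

$$du=(\Delta u+f)\,dt+\nu_ku\,dw_k,\qquad u|_{\partial D}=0,\qquad u(0)=u_0,\tag{5.1}$$

with $\sum_k\nu_k^2$ bounded. The filtration is $\mathcal F_t^W$, and $u_0\in L_2(D)$ is nonrandom. A *control* is a predictable $f\in L_2(\Omega\times(0,T)\times D)$. Equation (5.1) has a unique square integrable solution in the normal triple $(H_0^1(D),L_2(D),H^{-1}(D))$.

THEOREM 5.1. *Let $G=B(x,2R)\subset D$, $R\le1$, and assume that* (A2) *holds in $G$. There is a number $C=C(d,m,\delta,R)$ such that, for every control vanishing on $G$ and every $\varphi\in C_0^\infty(B(x,R/2))$,*

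$$(u_0,\varphi)^2\le C\max(1,1/T)\,e^{CT}\|\varphi\|_{m+3}^2\,\mathbb E\|u(T)\|^2_{L_2(D)}.\tag{5.2}$$

PROOF. The process $u$ is a local solution of (1.1) in $G$. Combine (2.2) with Theorem 3.1 for the constant curve $\gamma=x$. □

The size of the control does not appear in (5.2). Thus (5.1) is not approximately controllable, and it cannot be stabilized faster than at a fixed exponential rate, even if the control acts everywhere outside $G$. By duality, the adjoint equation has no unique continuation property.

COROLLARY 5.2. *Under the assumptions of Theorem* 5.1, *for every $\varphi\in C_0^\infty(B(x,R/2))$ the backward equation*

$$dz=-(\Delta z+\nu_kZ_k)\,dt+Z_k\,dw_k,\qquad z|_{\partial D}=0,$$

*has an adapted square integrable solution such that $z(0)=\varphi$ and $z=0$ on $(0,T)\times(D\setminus G)$.*

PROOF. Consider all $u_0$ and all controls vanishing on $G$. By (5.2), the map $u(T)\mapsto(u_0,\varphi)$ is a well-defined bounded linear functional on a subspace of $L_2(\Omega\times D)$. Hence there is an $\mathcal F_T^W$-measurable $z_T$ such that $\mathbb E(u(T),z_T)=(u_0,\varphi)$.

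Let $(z,Z)$ be the solution of the backward equation with $z(T)=z_T$; see [15], Chapter 4. By the Itô formula,

$$(u_0,\varphi)=(u_0,z(0))+\mathbb E\int_0^T(f,z)\,dt.$$

Since $u_0$ and $f$ are arbitrary, the statement follows. □

We now turn to equation (1.2), with the same boundary condition and with controls adapted to the single Brownian motion $w$. Condition (A2) cannot hold in this case. However, a coefficient $b$ that oscillates rapidly in time makes one Brownian motion imitate infinitely many.

Fix a closed cube $\mathcal Q\supset D$. Let $\mathcal B=C([0,T];C^\infty(\mathcal Q))$ be the Fréchet space with seminorms $|b|_l=\sup_t\|b(t)\|_{C^l(\mathcal Q)}$.

THEOREM 5.3. *There is a residual, and hence dense, set $\mathcal B_0\subset\mathcal B$ with the following property. Let $b\in\mathcal B_0$ and $\mathcal O\subset D$. If a control vanishing outside $\mathcal O$ drives the solution of* (1.2) *from $u_0$ to $u(T)=0$, then $u_0=0$ almost everywhere in $D\setminus\overline{\mathcal O}$. In particular,* (1.2) *is not null controllable from any open set that is not dense in $D$.*

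PROOF. Fix a ball $G=B(x,2R)\subset D$ with $R\le1$, a function $\varphi\in C_0^\infty(B(x,R/2))$, and an integer $n$. Let $F$ be the set of $b\in\mathcal B$ for which there exist $u_0$ and a control $f$ such that

$$\|u_0\|_{L_2(D)}\le n,\qquad\|f\|_{L_2(\Omega\times(0,T)\times D)}\le n,\qquad f|_G=0,\qquad(u_0,\varphi)=1,\qquad u(T)=0.\tag{5.3}$$

Let $x$ and $R$ be rational, and let $\varphi$ range over a countable set that is dense in $L_2(B(x,R/2))$. By linearity, every $b$ that violates the conclusion of the theorem belongs to one of the resulting countably many sets $F$. It is therefore enough to prove that $F$ is nowhere dense.

Suppose, on the contrary, that $F$ is dense in a set $\{b:|b-b_0|_l<\beta\}$, $\beta>0$.

(i) *Oscillating coefficients.* Take $\nu_k$, $k\ge1$, from Example 2.1(b), with $m=l+d+1$ and with $c$ so small that $\sqrt2\sum_k\|\nu_k\|_{C^l}<\beta$. Put $\nu_0=b_0$. The family $\{\nu_k,k\ge0\}$ satisfies (A2) in $G$, and $\sum_k\nu_k^2$ is bounded.

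Let $r_0=1,r_1,r_2,\dots$ be the real trigonometric basis of $L_2((0,1))$, extended periodically, so that $|r_k|\le\sqrt2$. Put $\tau_j=T/j$. The function

$$\tilde b^j(t,x)=\sum_{k=0}^jr_k(t/\tau_j)\,\nu_k(t,x)$$

belongs to $\mathcal B$ and satisfies $|\tilde b^j-b_0|_l<\beta$. Hence there is $b^j\in F$ with $|b^j-\tilde b^j|_0\le1/j$.

(ii) *Coupling.* Let $W=(w_k,k\ge0)$ be independent Brownian motions. For $1\le i\le j$ and $k\ge0$, put $I_i=((i-1)\tau_j,i\tau_j]$ and

$$\phi_{ik}(t)=\tau_j^{-1/2}r_k(t/\tau_j)1_{I_i}(t),\qquad\zeta_{ik}=\tau_j^{-1/2}\int_{I_i}dw_k.$$

The functions $\phi_{ik}$ form an orthonormal basis of $L_2((0,T))$, and the $\zeta_{ik}$ are independent standard Gaussian variables. Therefore

$$w^j(t)=\sum_{i,k}\zeta_{ik}\int_0^t\phi_{ik}(s)\,ds$$

is a Brownian motion in its own filtration. It generates the same $\sigma$-algebra as the variables $\zeta_{ik}$, and $w^j(t)$ is $\mathcal F^W_{t+\tau_j}$-measurable.

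Let $u_0^j$, $f^j$ and $u^j$ satisfy (5.3) for equation (1.2) with coefficient $b^j$ and Brownian motion $w^j$. Along a subsequence, $u_0^j\to u_0$ and $f^j\to f$ weakly in the corresponding $L_2$ spaces. Then $(u_0,\varphi)=1$ and $f|_G=0$.

For every $\tau>0$, the limit $f$ is adapted to $\mathcal F^W_{t+\tau}$, because the processes with this property form a closed subspace. Since the filtration is right-continuous, $f$ has an $\mathcal F_t^W$-predictable version. Let $u$ be the solution of (5.1) with these $u_0$ and $f$ and with the coefficients $\nu_k$, $k\ge0$.

(iii) *Passage to the limit.* Let $h=(h_0,\dots,h_M)$ be continuous on $[0,T]$, and put

$$\mathcal E(h)=\exp\Big(\int_0^Th_k\,dw_k-\tfrac12\int_0^T|h|^2dt\Big).$$

As in [13], Theorem 3.7, the Itô formula shows that $U=\mathbb E(u\mathcal E(h))$ solves

$$\partial_tU=\Delta U+h_k\nu_kU+\mathbb E(f\mathcal E(h)),\qquad U|_{\partial D}=0,\qquad U(0)=u_0.\tag{5.4}$$

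Let $\bar h_k$ be the step function equal on each $I_i$ to the mean of $h_k$ over $I_i$, and put $h^j(t)=\sum_k\bar h_k(t)r_k(t/\tau_j)$. Then $\int\bar h_k\,dw_k=\int h^j\,dw^j$, while $\int(h_k-\bar h_k)\,dw_k$ is independent of $w^j$. Hence

$$\mathbb E(\mathcal E(h)\mid w^j)=\exp\Big(\int_0^Th^j\,dw^j-\tfrac12\int_0^T|h^j|^2dt\Big).$$

It follows that $U^j=\mathbb E(u^j\mathcal E(h))$ satisfies the Dirichlet condition and

$$\partial_tU^j=\Delta U^j+h^jb^jU^j+\mathbb E(f^j\mathcal E(h)),\qquad U^j(0)=u_0^j,\qquad U^j(T)=0.\tag{5.5}$$

The products $r_k(t/\tau_j)r_{k'}(t/\tau_j)$ converge weakly to $\delta_{kk'}$. Moreover, $\bar h_k\to h_k$ uniformly and $\sum_k\sup|\nu_k|<\infty$. Therefore the functions $h^jb^j$ are uniformly bounded and converge to $h_k\nu_k$ in the weak-$*$ topology of $L_\infty((0,T)\times D)$.

The functions $U^j$ are bounded in $L_2((0,T);H_0^1)\cap H^1((0,T);H^{-1})$. By the Aubin–Lions lemma, they are relatively compact in $L_2((0,T)\times D)$. Passing to the limit in (5.5), we obtain a solution of (5.4) that vanishes at time $T$. By uniqueness for (5.4),

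$$\mathbb E(u(T)\mathcal E(h))=0.$$

The variables $\mathcal E(h)$ span a dense subspace of $L_2(\Omega,\mathcal F_T^W)$, so $u(T)=0$. Since $(u_0,\varphi)=1$, this contradicts (5.2). Theorem 5.3 is proved. □

Every $b\in\mathcal B_0$ is nonrandom, bounded and Lipschitz in $x$. Consequently, the second control in the theorem of Tang and Zhang [20] cannot be removed, and Lü's theorem [14] does not extend to general coefficients depending on $x$.

## 6. The passive scalar in the Kraichnan velocity field

For $d\ge2$ and molecular diffusivity $\varkappa\ge0$, the Itô form of the passive scalar equation is

$$d\theta=(\varkappa+\tfrac12)\Delta\theta\,dt-\sigma_k\cdot\nabla\theta\,dw_k.\tag{6.1}$$

Here $\sum_k\sigma_k(x)\otimes\sigma_k(y)=\mathcal C(x-y)$, with $\mathcal C(0)=I$ and

$$\hat{\mathcal C}(\xi)=c\,(1+|\xi|^2)^{-(d+\beta)/2}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad0<\beta<2.$$

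For a nonrandom $\theta_0\in L_2(\mathbb R^d)$, the Wiener Chaos solution of (6.1) is an $\mathcal F_t^W$-adapted local solution. This follows from [13], Theorem 3.3 if $\varkappa>0$, and from [13], Theorems 4.1 and 6.3 if $\varkappa=0$.

THEOREM 6.1. *Let $\varkappa\ge0$.*

(i) *For every nonrandom $\theta_0\in L_2(\mathbb R^d)$, the Wiener Chaos solution is the only $\mathcal F_t^W$-adapted local solution of* (6.1) *in $\mathbb R^d$.*

(ii) *Let $G$ be connected, let $B$ be a ball with closure in $G$, and let $\theta_0\in L_{2,\rm loc}(G)$ be nonrandom and nonconstant. There are numbers $c_1,C_1>0$ such that, for every $T\ge1$, every local solution in $(0,T)\times G$ with initial condition $\theta_0$ satisfies*

$$\mathbb E\inf_{a\in\mathbb R}\|\theta(T)-a\|^2_{L_2(B)}\ge c_1e^{-C_1T}.$$

PROOF. A linear change of time reduces (6.1) to (1.1) in case (T). Condition (A1) holds because $\hat{\mathcal C}$ is bounded.

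Let $\Pi$ be the orthogonal projection onto divergence-free fields. Then $\sum_k(\sigma_k,\psi)^2$ is a constant multiple of $\|\Pi\psi\|^2_{-(d+\beta)/2}$, and $(f,\psi)=(f,\Pi\psi)$ if $f$ is divergence free. Hence (A2) holds with any integer $m\ge(d+\beta)/2$, and (i) follows from Theorem 4.1.

To prove (ii), take a Lipschitz curve in $G$ that stays at a point $x$ until time $1/2$, reaches the center of $B$ at time 1, and remains there. Choose $x$ in the support of $\nabla\theta_0$. Take $R$ small enough for Theorem 3.1 and smaller than the radius of $B$, and choose $\varphi\in C_0^\infty(B(x,R/2))$ with $(\nabla\theta_0,\varphi)\ne0$. It remains to combine (2.2) and (3.1) with the inequality $|\nabla\theta|_B^2\le d\,\|\theta-a\|^2_{L_2(B)}$, which holds for every $a$. Theorem 6.1 is proved. □

The numbers in (ii) do not depend on what happens outside $G$. No adapted source or boundary condition acting there can make the scalar uniform on a ball inside $G$, either in finite time or at a superexponential rate.
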